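# Optimal convergence rates for the eikonal scheme on random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fadili, Forcadel, Nguyen and Zantout proved that a graph scheme for the time-dependent eikonal equation, on $n$ random points of $\mathbb R^m$, converges uniformly at rate $(\log n/n)^{1/(3m)}$. We determine the sharp rates for this scheme. They are $n^{-2/(5m+1)}$ for the class of Lipschitz kernels, $n^{-2/(5m)}$ for smooth kernels, and $n^{-2/(3m+1)}$ for the unweighted graph with the largest monotone time step. The last rate cannot be improved by any normalized monotone choice of weights, even one that depends on the sample.

## 1. The problem and previous results

We use the setting of [1]. Let $\Omega\subset\mathbb R^m$ be compact and $\Gamma\subset\Omega$ closed, with $D=\Omega\setminus\Gamma$ nonempty and open. Write $d=\operatorname{dist}(\cdot,\Gamma)$. Fix $T>0$ and Lipschitz functions $P\ge0$ and $\psi$, extended to bounded Lipschitz functions on $\mathbb R^m$ with $P\geq 0$. Let $f$ be the viscosity solution of

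$$\partial_tf+|\nabla f|=P\ \text{ in }D\times(0,T),\qquad f=\psi\ \text{ on }(\Gamma\times[0,T])\cup(\Omega\times\{0\}).$$

As in [1, (H.10)], we assume that some Lipschitz function $\psi_b\le\psi$ on $\Omega$ satisfies $\psi_b=\psi$ on $\Gamma$ and $|\nabla\psi_b|\le P$ a.e. in $D$. We do not need the smoothness assumption (H.5) on $d$.

The vertex set $V$ consists of $n$ independent points of $\Omega$ with density $\rho\ge\rho_0>0$. We assume $|\Omega\cap B(x,r)|\ge cr^m$ for $x\in\Omega$ and $r\le1$. This holds for Lipschitz domains and is also used in [1, Appendix D]. Put $h_n=(\log n/n)^{1/m}$.

Given weights $J(u,v)\ge0$, a set $\Gamma_n\subset V$ and a time step $0<\Delta t\le T$, the scheme is $F_0=\psi$ on $V$, $F_k=\psi$ on $\Gamma_n$, and

$$F_{k+1}=F_k+\Delta t\,(P-HF_k)\ \text{ on }V\setminus\Gamma_n,\qquad H\phi(u)=\max_{v\in V}J(u,v)\big(\phi(u)-\phi(v)\big).\tag{1}$$

Its error is

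$$\mathcal E=\max_{u\in V,\ 0\le k\Delta t\le T}|F_k(u)-f(u,k\Delta t)|.$$

We call the scheme *admissible* if, for all $u,v\in V$,

$$J(u,v)|u-v|\le1\quad\text{and}\quad\Delta t\,J(u,v)\le1.\tag{2}$$

These are the normalization and the monotonicity (CFL) condition of [1]. That paper considers the admissible *kernel schemes*

$$J(u,v)=\frac1\varepsilon\,G\Big(\frac{|u-v|}\varepsilon\Big),\qquad\sup_r rG(r)=1,\qquad\Delta t\le\varepsilon/\bar G,\quad\bar G=\sup G.\tag{3}$$

Here $G\ge0$ is bounded, Borel, compactly supported, and bounded away from zero on some interval $[0,a]$. After rescaling $\varepsilon$, we take its support to lie in $[0,1]$. In [1] the kernel is also Lipschitz on its support.

**Previous results.** Theorems 3.2 and 4.3 of [1] give, with high probability,

$$\mathcal E\le C\Big(\sqrt\varepsilon+\frac{h_n}\varepsilon+\frac{\Delta t}\varepsilon\Big).\tag{4}$$

This yields convergence only if $\varepsilon\gg h_n$ and $\Delta t\ll\varepsilon$. Its best value is of order $(\log n/n)^{1/(3m)}$. The analysis was extended to manifolds in [2]. I know of no better rate for this problem, and of no lower bound.

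More is known for stationary problems. Díaz, Mitsche, Perarnau and Pérez-Giménez [3] (in the plane) and Dani, Díaz, Hayes and Moore [4] compared hop distance with Euclidean distance for uniform samples. In our scaling, their error is $O(\varepsilon+(n\varepsilon^m)^{-2/(m+1)})$. This corresponds to the special case $P=1$, $\psi=0$, $G=\mathbf 1_{[0,1]}$, $\Delta t=\varepsilon$ of Theorem A below. Bungert, Calder and Roith [5, 6] obtained rates for weighted graph distances and the infinity Laplacian, down to the connectivity scale. Calder and Ettehad [7] treated the stationary $p$-eikonal equation. None of [3–7] treats the evolution (1).

## 2. Results

Constants $c,C>0$ depend only on the fixed data, including $T$. They never depend on $n,\varepsilon,\Delta t$ or the boundary width $\beta$ below. Throughout, $n$ is sufficiently large.

The rate is governed by the shape of $rG(r)$ near its maximum. For $0<s\le1/2$ let

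$$\Lambda(s)=|\{r:rG(r)\ge1-s\}|.$$

If $G$ is Lipschitz on $[0,1]$, then $\Lambda(s)\ge cs$. If $G$ is $C^{1,1}$ near an interior maximum point of $rG(r)$, then $\Lambda(s)\ge c\sqrt s$; we call such a kernel *smooth*. For $\alpha\in[0,1]$ with $m-1+2\alpha>0$, set

$$\kappa=\frac2{m-1+2\alpha},\qquad\lambda=n\varepsilon^m,\qquad\sigma^2=\sup_r\,r^2G(r)\big(\varepsilon-\Delta t\,G(r)\big).$$

Always $\sigma^2\le\varepsilon$. For $G=\mathbf 1_{[0,1]}$ we have $\sigma^2=\varepsilon-\Delta t$.

For the upper bound we take $\Gamma_n=\{u\in V:d(u)\le\beta\}$ and require **one** of the following conditions.

- **(B1)** $\beta\ge\varepsilon$.
- **(B2)** Some $\tilde\psi_b\le\psi$ on $V$, with Lipschitz constant at most a fixed $L$, satisfies $\tilde\psi_b=\psi$ on $\Gamma_n$ and $H\tilde\psi_b\le P$ off $\Gamma_n$.

Condition (B2) is hypothesis (H.11) of [1], where $\beta\asymp h_n$. It holds automatically if $\psi=0$. Under (B1), no discrete compatibility is needed.

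**Theorem A (upper bound).** Suppose $\Lambda(s)\ge cs^\alpha$. For each $\tau>0$ there are $K,C$ with the following property. For a kernel scheme with $\varepsilon,\beta\in[Kh_n,1]$, outside an event of probability at most $n^{-\tau}$, either of (B1), (B2) implies

$$\mathcal E\le C\big(\sigma+\varepsilon+\beta+(n\varepsilon^m)^{-\kappa}\big).$$

Unlike (4), this gives convergence at the connectivity scale $\varepsilon=Kh_n$, and for every CFL time step. Taking $\beta\le\varepsilon$ and optimizing gives the following rates.

| Kernel | $\varepsilon$ | $\Delta t$ | Error | $m=2$ |
|---|---|---|---|---|
| Lipschitz, previous bound [1] | $h_n^{2/3}$ | $O(\varepsilon^{3/2})$ | $(\log n/n)^{1/(3m)}$ | $(\log n/n)^{1/6}$ |
| Lipschitz on $[0,1]$ | $n^{-4/(5m+1)}$ | $\le\varepsilon/\bar G$ | $n^{-2/(5m+1)}$ | $n^{-2/11}$ |
| Smooth | $n^{-4/(5m)}$ | $\le\varepsilon/\bar G$ | $n^{-2/(5m)}$ | $n^{-1/5}$ |
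| $\mathbf 1_{[0,1]}$ | $n^{-2/(3m+1)}$ | $\varepsilon$ | $n^{-2/(3m+1)}$ | $n^{-2/7}$ |

By Borel–Cantelli, these rates also hold almost surely.

The lower bounds hold on every domain for the *model problem* $P=1$, $\psi=0$, whose solution is $f=\min(t,d)$. For them we also assume $\rho\le\rho_1<\infty$.

**Theorem B (no weights do better).** For the model problem, on an event of probability at least $1-e^{-n^c}$, every admissible choice of $(J,\Delta t,\Gamma_n)$ satisfies

$$\mathcal E\ge c\,n^{-2/(3m+1)}.$$

The weights need not be radial, symmetric or local, and all three choices may depend on $V$.

**Theorem C (lower bound for a fixed kernel).** Suppose $\Lambda(s)\le Cs^\alpha$. Put $G_*=\sup\{G(r):rG(r)\ge1/2\}$ and $\sigma_*^2=\varepsilon/G_*-\Delta t$. For the model problem and each $\varepsilon\in(0,1]$, with probability at least $1-e^{-n^c}$,

$$\mathcal E\ge c\min\big\{1,\ \sigma_*+\varepsilon+(n\varepsilon^m)^{-\kappa}\big\}$$

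for all $\Delta t\le\varepsilon/\bar G$ and all $\Gamma_n\subset V$.

We have $\sigma_*=\sigma$ for the indicator kernel. We have $\sigma_*\asymp\sqrt\varepsilon$ if $\Delta t\le\varepsilon/(2\bar G)$. The same holds for all CFL steps if $G$ is nonincreasing and strictly decreasing near $0$, because then $G_*<\bar G$. In these cases, if $\Lambda(s)\asymp s^\alpha$ and $Kh_n\le\beta\le\varepsilon$, Theorems A and C determine the error of the model problem up to constants.

In particular, each new row of the table is sharp. For the Lipschitz row, take $G$ proportional to $\min(1-r/2,\,3-3r)_+$, which has $\Lambda(s)\asymp s$. For the smooth row, take $G=4(1-r)_+$, which has $\Lambda(s)=\sqrt s$. The last row is optimal among all admissible schemes by Theorem B.

**Method.** We read (1) as a controlled Markov chain, following Kushner and Dupuis [8]. The upper bound adapts greedy routing [4] to the pursuit of a moving target. For the lower bounds, we show that an accurate scheme forces the sample to contain an almost straight, almost equally spaced path. We exclude such paths by first-moment counting, as in first-passage percolation [10].

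## 3. Preliminaries

### 3.1 The continuum problem

A curve can leave $D$ only through $\Gamma$. The classical control representation (see [9]) is

$$f(x,t)=\inf_\gamma\Big\{\int_0^{t\wedge t_\gamma}P(\gamma(s))\,ds+\psi(\gamma(t\wedge t_\gamma))\Big\}.\tag{5}$$

The infimum is over $1$-Lipschitz curves starting at $x$, and $t_\gamma$ is the hitting time of $\Gamma$.

The right side of (5) is Lipschitz in $t$. It is at least $\psi_b(x)\ge\psi(x)-Cd(x)$, since $\psi_b$ decreases by at most $\int P$ along such a curve. Moving straight to $\Gamma$ shows that it is at most $\psi(x)+Cd(x)$. So it attains the boundary data, and

$$|f(x,t)-f(x,t')|\le C|t-t'|,\qquad|f(x,t)-\psi(x)|\le Cd(x).\tag{6}$$

Dynamic programming gives, for $s\le t\wedge t_\gamma$,

$$f(x,t)\le\int_0^sP(\gamma)+f(\gamma(s),t-s).\tag{7}$$

### 3.2 The controlled walk

For an admissible scheme put $p_{uv}=\Delta t\,J(u,v)\in[0,1]$. Off $\Gamma_n$, (1) reads

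$$F_{k+1}(u)=\Delta t\,P(u)+\min_v\big\{(1-p_{uv})F_k(u)+p_{uv}F_k(v)\big\}.\tag{8}$$

Thus the update is monotone and nonexpansive in the supremum norm.

For $k<0$ define $F_k=\psi+\operatorname{Lip}(\psi)|k|\Delta t$. Since $P\ge0$ and $p_{uv}|u-v|\le\Delta t$, relation (8) holds with "$\le$" for all $k\in\mathbb Z$.

A *strategy* chooses a vertex $v_j$ at step $j$, using the history. The walk moves from $X_j$ to $v_j$ with probability $p_{X_jv_j}$, and otherwise stays. Each step takes time $\Delta t$. Choosing $v_j=X_j$ means waiting. We write $\mathbf P,\mathbf E$ for this randomness, with $V$ fixed. By (8), the process

$$\Delta t\sum_{i<j}P(X_i)+F_{N-j}(X_j),\tag{9}$$

stopped when the walk hits $\Gamma_n$, is a submartingale with bounded increments. For the *optimal* strategy, which attains the minimum in (8), it is a martingale up to step $N$.

To *follow a path* means to attempt each edge until it is crossed. The crossing times are independent, and each is $\Delta t$ times a geometric variable. For an edge $uv$, the mean is $w=1/J(u,v)$ and the variance is $w(w-\Delta t)$.

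### 3.3 Efficient steps

For a kernel scheme and a unit vector $e$, define the *loss* of a step $z$ by

$$\xi_e(z)=1-\varepsilon^{-1}G(|z|/\varepsilon)\,z\cdot e\ \ge0.$$

**Lemma 1.** For $0<s\le1/2$,

$$c\,\varepsilon^ms^{(m-1)/2}\Lambda(s/2)\le|\{z:\xi_e(z)\le s\}|\le C\varepsilon^ms^{(m-1)/2}\Lambda(s).$$

*Proof.* Write $z=\varepsilon r\omega$ with $|\omega|=1$, so that $\xi_e=1-rG(r)\,\omega\cdot e$. The conditions $rG(r)\ge1-s$ and $\omega\cdot e\ge1-s$ are necessary for $\xi_e\le s$. With $s/2$ in place of $s$, they are sufficient. They force $r\in[1/(2\bar G),1]$, and the spherical cap has measure comparable to $s^{(m-1)/2}$. Integrate in polar coordinates. ∎

Note that $\alpha+(m-1)/2=1/\kappa$.

## 4. Proof of Theorem A

Let $h=\max_{x\in\Omega}\operatorname{dist}(x,V)$. The set $\Omega$ has an $r$-net of at most $Cr^{-m}$ points, and each corresponding ball is empty with probability at most $e^{-cnr^m}$. So for large $K$, with probability at least $1-n^{-\tau}/2$,

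$$h\le\min(\beta,a\varepsilon/4).\tag{10}$$

Sections 4.1–4.3 are deterministic and assume (10) and one of (B1), (B2). Note that $\Delta t\le\varepsilon$, since $\bar G\ge1$.

### 4.1 The boundary layer

**Lemma 2.** For $0\le k\Delta t\le T$ and $u\in V$,

$$|F_{k+1}(u)-F_k(u)|\le C\Delta t,\qquad|F_k(u)-\psi(u)|\le C(d(u)+\varepsilon).$$

*Proof.* By (2), $0\le H\psi\le\operatorname{Lip}(\psi)$. Hence $|F_1-F_0|\le C\Delta t$, and nonexpansiveness gives the first estimate. It follows that $HF_k\le C$ off $\Gamma_n$. Therefore

$$F_k(v)\le F_k(v')+C\varepsilon\qquad\text{if }v\notin\Gamma_n,\ |v-v'|\le a\varepsilon.$$

The segment from $u$ to a nearest point of $\Gamma$ lies in $\Omega$. Cut it into $\lceil2d(u)/(a\varepsilon)\rceil$ equal pieces and replace their endpoints by nearest vertices. By (10), this gives a path with steps at most $a\varepsilon$ that ends in $\Gamma_n$. Let $v$ be its first vertex in $\Gamma_n$. Then $|u-v|\le d(u)+\varepsilon$ and $F_k(u)\le\psi(v)+C(d(u)+\varepsilon)$. This proves the upper estimate.

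Under (B2), monotonicity gives $F_k(u)\ge\tilde\psi_b(u)\ge\psi(v)-L|u-v|$.

Under (B1), the closed $\varepsilon$-ball around any vertex outside $\Gamma_n$ lies in $D$. So $H\psi_b\le P+C\varepsilon$ off $\Gamma_n$. By induction, $F_k\ge\psi_b-C\varepsilon k\Delta t\ge\psi-C(d+\varepsilon)$. ∎

### 4.2 Bounding $F$ from below

**Proposition 3.** If $t=N\Delta t\le T$, then $F_N(u)\ge f(u,t)-C(\sigma+\varepsilon+\beta)$ for all $u\in V$.

*Proof.* Run the optimal strategy from $u$, and wait once $\Gamma_n$ is reached. Define the accumulated drift by

$$Y_0=u,\qquad Y_{j+1}=Y_j+p_{X_jv_j}(v_j-X_j).$$

By (2), the linear interpolation $\gamma$ with $\gamma(j\Delta t)=Y_j$ is $1$-Lipschitz. The difference $X_j-Y_j$ is a martingale. Its increments have conditional second moment

$$p_{X_jv_j}(1-p_{X_jv_j})|v_j-X_j|^2\le\sigma^2\Delta t.$$

By Doob's inequality, $M^*=\max_{j\le N}|X_j-Y_j|$ satisfies $\mathbf EM^*\le2\sigma\sqrt T$.

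Let $\nu$ be the first $j$ such that $j=N$, or $X_j\in\Gamma_n$, or $d(Y_j)\le\Delta t$. Then $\nu\Delta t\le t_\gamma$. From (9) and (7),

$$F_N(u)=\mathbf E\Big[\Delta t\sum_{j<\nu}P(X_j)+F_{N-\nu}(X_\nu)\Big],\qquad f(u,t)\le\int_0^{\nu\Delta t}P(\gamma)+f(Y_\nu,t-\nu\Delta t).$$

The running costs differ by at most $C(M^*+\Delta t)$. If $\nu=N$, the terminal terms are $\psi(X_N)$ and $\psi(Y_N)$, which differ by at most $CM^*$. Otherwise $d(X_\nu)$ and $d(Y_\nu)$ are both at most $\beta+\Delta t+M^*$. By (6) and Lemma 2, the terminal terms then differ by at most $C(\beta+\varepsilon+M^*)$. Take expectations. ∎

### 4.3 Bounding $F$ from above

Fix a vertex $x$ and a time $t=N\Delta t\le T$. Put $b=\beta+8\varepsilon$. If $d(x)\le b$, then (6) and Lemma 2 already give the required bound. So assume $d(x)>b$.

**Step 1: a nearly optimal route that rarely revisits any region.** Take a curve $\gamma$ whose cost in (5) is at most $f(x,t)+\varepsilon$. Stop it at time $t$, or earlier if it reaches $\{d=b\}$. Round the stopping time down to $S=N_0\varepsilon$, with $N_0$ an integer. Put $y_i=\gamma(i\varepsilon)$ and $y=y_{N_0}$. Then $d(y_i)\ge b$ for $0\le i\le N_0$, and

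$$t-S\le\varepsilon\quad\text{or}\quad d(y)\le b+\varepsilon.\tag{11}$$

In both cases (6) gives $f(y,t-S)\ge\psi(y)-C(\beta+\varepsilon)$. Hence

$$\varepsilon\sum_{i<N_0}P(y_i)+\psi(y)\le f(x,t)+C(\beta+\varepsilon).$$

Let $i_*$ minimize $P(y_i)$ over $0\le i\le N_0$, and write $y_*=y_{i_*}$. Choose a shortest increasing sequence of indices from $0$ to $i_*$ whose consecutive points are at distance at most $\varepsilon$. Do the same from $i_*$ to $N_0$. Concatenating gives points $\bar y_0=x,\dots,\bar y_q=y$, with $q\le N_0$, which include $y_*$. Every discarded point has $P\ge P(y_*)$, so

$$\varepsilon\sum_{i<q}P(\bar y_i)+(S-q\varepsilon)P(y_*)+\psi(y)\le f(x,t)+C(\beta+\varepsilon).\tag{12}$$

Within each of the two sequences, nonconsecutive points are more than $\varepsilon$ apart, by minimality. A packing argument therefore shows:

$$\text{a ball of radius }R\varepsilon\text{ contains }\bar y_i\text{ for at most }4(2R+1)^m\text{ indices }i.\tag{13}$$

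Let $\zeta$ be the linear interpolation with $\zeta(i\varepsilon)=\bar y_i$, constant after time $q\varepsilon$. It is $1$-Lipschitz and does not depend on the vertices other than $x$.

**Step 2: pursuit.** Start with $u_0=x$ and $s_0=0$. While $s_j<q\varepsilon$, perform the following *stage*. Let $e_j$ be the unit vector from $u_j$ towards $\zeta(s_j)$, or a fixed unit vector if these points coincide. Select a vertex $u_{j+1}$ with

$$\xi_j:=\xi_{e_j}(u_{j+1}-u_j)\le1/4,$$

and set

$$w_j=1/J(u_j,u_{j+1}),\qquad s_{j+1}=s_j+(1-2\xi_j)w_j.$$

Section 4.4 supplies these vertices. The estimates of this step hold for any selection, for as long as the construction continues.

The step $z=u_{j+1}-u_j$ satisfies $z\cdot e_j=(1-\xi_j)w_j$ and $|z|\le\min(\varepsilon,w_j)$. Thus

$$\frac\varepsilon{2\bar G}\le\frac{w_j}2\le s_{j+1}-s_j\le w_j\le2\varepsilon.\tag{14}$$

In particular, there are at most $k_0=\lceil2\bar GT/\varepsilon\rceil$ stages.

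We claim that

$$R_j:=|u_j-\zeta(s_j)|\le5\varepsilon.\tag{15}$$

We have $R_0=0$. If $R_j\le2\varepsilon$, then $R_{j+1}\le5\varepsilon$ by (14). Suppose $R_j>2\varepsilon$. The component of $z$ orthogonal to $e_j$ satisfies

$$|z_\perp|^2\le2\varepsilon(|z|-z\cdot e_j)\le2\varepsilon\xi_jw_j.$$

Since $R_j-z\cdot e_j\ge\varepsilon$, we get

$$|\zeta(s_j)-u_{j+1}|\le R_j-z\cdot e_j+\frac{|z_\perp|^2}{2\varepsilon}\le R_j-(1-2\xi_j)w_j.$$

The target moves by at most $(1-2\xi_j)w_j$, so $R_{j+1}\le R_j$. This proves (15).

There are two consequences. First, $d(u_j)\ge\beta+2\varepsilon$, so $u_j\notin\Gamma_n$ and $\bar B(u_j,\varepsilon)\subset D$. Second, there is an integer $M=M(m,\bar G)$ such that

$$\text{a cube of side }\varepsilon\text{ meets }\bar B(u_j,\varepsilon)\text{ in at most }M\text{ stages }j.\tag{16}$$

Indeed, in such a stage $\bar y_{\lfloor s_j/\varepsilon\rfloor}$ is within $7\varepsilon$ of the cube. By (13), only boundedly many indices have this property. By (14), each index arises from at most $2\bar G+1$ stages.

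**Step 3: the cost of the path.**

**Proposition 4.** Suppose the pursuit is completed in $k$ stages, and let $\Xi=\sum_{j<k}\xi_j$. Then

$$F_N(x)\le f(x,t)+C(\sigma+\varepsilon+\beta+\varepsilon\Xi).$$

*Proof.* By (14) and (15), $|u_k-y|\le5\varepsilon$, and some $u_{j_*}$ is within $7\varepsilon$ of $y_*$. Follow the path $u_0,\dots,u_k$, waiting at $u_{j_*}$ for $\lfloor(S-q\varepsilon)/\Delta t\rfloor$ extra steps. Let $\Theta$ be the total duration.

We have $q\varepsilon\le s_k\le q\varepsilon+2\varepsilon$ and

$$\sum_{j<k}\big|w_j-(s_{j+1}-s_j)\big|\le4\varepsilon\Xi.$$

Hence $|\mathbf E\Theta-S|\le C\varepsilon(1+\Xi)$. By (15) and the Lipschitz continuity of $P$, also

$$\sum_{j<k}w_jP(u_j)\le\int_0^{q\varepsilon}P(\zeta)+C\varepsilon(1+\Xi).$$

The expected running cost up to time $\Theta$ is therefore at most

$$\varepsilon\sum_{i<q}P(\bar y_i)+(S-q\varepsilon)P(y_*)+C\varepsilon(1+\Xi).\tag{17}$$

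Each step $z$ of the path has $|z|\ge3w_j/4$. The definition of $\sigma$ gives

$$\sigma^2\ge\frac{|z|^2}{w_j^2}(w_j-\Delta t)\ge\frac12(w_j-\Delta t).$$

So $\operatorname{Var}\Theta=\sum_jw_j(w_j-\Delta t)\le4\sigma^2s_k\le C\sigma^2$, and

$$\mathbf E|\Theta-S|\le C(\sigma+\varepsilon+\varepsilon\Xi).\tag{18}$$

Finally, we claim that

$$F_{N-\Theta/\Delta t}(u_k)\le\psi(y)+C(\beta+\varepsilon+|\Theta-S|).\tag{19}$$

If $\Theta>t$, this follows from the definition of $F$ at negative indices, since $S\le t$. If $\Theta\le t$, use the first estimate of Lemma 2 in the first case of (11), and the second estimate in the second case.

The walk avoids $\Gamma_n$ and $\mathbf E\Theta<\infty$, so optional stopping applies to (9) at step $\Theta/\Delta t$. Combining (17)–(19) with (12) proves the proposition. ∎

### 4.4 The total loss on a random sample

Condition on one sample point being $x$, with $d(x)>b$, and fix $t$. The route $\zeta$ is now deterministic.

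Extend the other $n-1$ points to an infinite i.i.d. sequence. Take an independent $\mathrm{Poisson}(n/2)$ number of its initial terms, and keep each point $v$ with probability $\rho_0/\rho(v)$. This gives a Poisson process on $\Omega$ of intensity $\rho_0n/2$. It is contained in $V$ except with probability $e^{-cn}$.

Colour its points independently and uniformly with $M$ colours, and tile $\mathbb R^m$ by cubes of side $\varepsilon$. The processes belonging to distinct pairs (cube, colour) are independent.

At stage $j$, in each cube meeting $\bar B(u_j,\varepsilon)$, reveal the first colour not yet revealed in that cube. By (16), such a colour exists. Let $u_{j+1}$ be a newly revealed point of least loss, and let $\xi_j$ be that loss, with $\xi_j=1$ if there is no point. The pursuit fails if $\xi_j>1/4$. Set all later losses to zero after failure or completion.

Given the past, the newly revealed points in $\bar B(u_j,\varepsilon)\subset D$ form a Poisson process of intensity $\rho_0n/(2M)$. By Lemma 1,

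$$\mathbb P(\xi_j>s\mid\text{past})\le\exp(-c\lambda s^{1/\kappa}),\qquad0<s\le1/4.\tag{20}$$

Let $A$ be a large constant and $\bar s=(A\log n/\lambda)^\kappa$. Since $\lambda\ge K^m\log n$, we have $\bar s\le1/4$ when $K$ is large in terms of $A$. By (20), all losses are at most $\bar s$ except with probability $k_0n^{-cA}$. When they are, the pursuit is completed.

Put $\xi_j'=\min(\xi_j,\bar s)$. Integrating (20) gives $\mathbb E[\xi_j'\mid\text{past}]\le C\lambda^{-\kappa}$. Since $e^y\le1+2y$ on $[0,1]$, iterated conditioning gives

$$\mathbb E\exp\Big(\sum_{j<k_0}\xi_j'/\bar s\Big)\le\exp\big(Ck_0\lambda^{-\kappa}/\bar s\big).$$

Apply Markov's inequality. Outside an event of total probability $e^{-cn}+k_0n^{-cA}+n^{-A}$, the pursuit is completed within $V$ and

$$\varepsilon\Xi\le C\varepsilon k_0\lambda^{-\kappa}+A\varepsilon\bar s\log n\le C\lambda^{-\kappa}+C\varepsilon\lambda^{-\kappa}(\log n)^{1+\kappa}\le C(\lambda^{-\kappa}+\varepsilon).$$

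For the last inequality, note that either $\varepsilon\le n^{-1/(2m)}$ or $\lambda\ge\sqrt n$. So one of the two factors $\varepsilon$, $\lambda^{-\kappa}$ absorbs the logarithm.

Take a union bound over the $n$ vertices and a maximal $\varepsilon$-separated set of grid times in $[0,T]$. Both $k_0$ and the number of these times are at most $Cn$. For large $A$, the total failure probability is at most $n^{-\tau}/2$. Proposition 4 bounds $F-f$ at these times. The time regularity in (6) and Lemma 2 extends the bound to all grid times. Together with Proposition 3 and (10), this proves Theorem A. ∎

## 5. The lower bounds

Now $P=1$, $\psi=0$ and $f=\min(t,d)$. By (9),

$$F_k(u)=\min_{\text{strategies}}\mathbf E[\theta\wedge k\Delta t],\tag{21}$$

where $\theta$ is the time at which the walk from $u$ hits $\Gamma_n$.

Fix $d_0>0$ with $d_0\le T/8$ and $3d_0\le\max_\Omega d$. Let $\mathcal G$ be the event that every subinterval of $[0,2d_0]$ of length $n^{-2/3}$ contains $d(u)$ for some $u\in V$. Then

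$$\mathbb P(\mathcal G^c)\le Cn\,e^{-cn^{1/3}}.\tag{22}$$

To see this, take an $(m-1)$-dimensional disc of radius $d_0$ centred at a maximum point of $d$ in $\Omega$. Consider parallel rays leaving the disc orthogonally. Along each ray, the $1$-Lipschitz function $d$ falls from at least $2d_0$ to $0$ before the ray leaves $\Omega$. By Fubini, $|\{x\in\Omega:d(x)\in I\}|\ge c|I|$ for every interval $I\subset[0,2d_0]$. A union bound over consecutive intervals of length $n^{-2/3}/2$ gives (22).

Fix also a $(1/n)$-net $\mathcal N$ of the unit sphere with at most $Cn^m$ elements.

### 5.1 Accuracy forces a rigid path

**Lemma 5.** Assume $\mathcal G$. Suppose an admissible scheme has $\mathcal E\le\eta$, where $n^{-2/3}\le\eta\le d_0/4$. Then $\Delta t\le3\eta$. Moreover, there are $e\in\mathcal N$ and distinct vertices $u_0,\dots,u_k$ such that, with $z_i=u_i-u_{i-1}$, $w_i=1/J(u_{i-1},u_i)$ and $W=\sum_iw_i$,

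$$d_0/2\le|u_k-u_0|\le W\le3d_0,\tag{23}$$

$$\sum_i(w_i-z_i\cdot e)\le C\eta,\tag{24}$$

$$\sum_iw_i(w_i-\Delta t)\le C\eta^2.\tag{25}$$

The constants do not depend on the scheme. By (2), all summands are nonnegative.

*Proof.* **The time step.** Let $t_1=\min(\Delta t,d_0)$, and suppose $t_1>3\eta$. By $\mathcal G$, some vertex $v$ has $d(v)\in[t_1/3,2t_1/3]$. Then $f(v,\Delta t)=d(v)$, whereas $F_1(v)\in\{0,\Delta t\}$. This gives $\mathcal E\ge t_1/3>\eta$, a contradiction. So $t_1\le3\eta<d_0$, and $\Delta t\le3\eta$.

**A short path.** Let $N=\lfloor T/(2\Delta t)\rfloor$ and $t_*=N\Delta t\in[3d_0,T/2]$. Comparing $F_N$ with $f(\cdot,t_*)$ shows that $d\le\eta$ on $\Gamma_n$. Choose a vertex $u_0$ with $d(u_0)\in[d_0,2d_0]$. Then $f(u_0,t_*)=f(u_0,2t_*)=d(u_0)$.

Run the strategy that is optimal for $F_{2N}(u_0)$. It is also a competitor for $F_N(u_0)$, so (21) gives

$$t_*\mathbf P(\theta>2t_*)\le F_{2N}(u_0)-F_N(u_0)\le2\eta.$$

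Let $\phi(v)$ be the minimum of $t_*$ and the shortest-path distance from $v$ to $\Gamma_n$, for the edge lengths $1/J$. Since $\phi(v)\le\phi(v')+1/J(v,v')$, the process $\phi(X_j)+j\Delta t$ is a submartingale. Therefore

$$\phi(u_0)\le\mathbf E[\theta\wedge2t_*]+t_*\mathbf P(\theta>2t_*)\le d(u_0)+3\eta<3d_0\le t_*.$$

So there is a shortest path $u_0,\dots,u_k$ to $\Gamma_n$, and its length is $W\le d(u_0)+3\eta$. By (2), $W\ge|u_k-u_0|\ge d(u_0)-\eta$. This proves (23), and also $W-|u_k-u_0|\le4\eta$. Choosing $e\in\mathcal N$ nearest to the direction of $u_k-u_0$ gives (24).

**Its travel time has small variance.** Let $\Theta$ be the time needed to follow this path. Its mean is $W$, and its variance $Q$ is the left side of (25). Let $t$ be the largest grid time not exceeding $d(u_0)$. Then $f(u_0,t)=t$, so (21) gives $\mathbf E[\Theta\wedge t]\ge t-\eta$. Equivalently, $\mathbf E(t-\Theta)_+\le\eta$. Since $W-t\le6\eta$,

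$$\mathbf E|\Theta-W|=2\,\mathbf E(W-\Theta)_+\le14\eta.$$

A variable of the form $\Delta t\cdot\mathrm{Geometric}$ with variance $Q_i$ has fourth central moment $9Q_i^2+\Delta t^2Q_i$. By independence, $\mathbf E(\Theta-W)^4\le9Q^2+\Delta t^2Q$. Hölder's inequality now gives

$$Q^3\le(\mathbf E|\Theta-W|)^2\,\mathbf E(\Theta-W)^4\le(14\eta)^2(9Q^2+\Delta t^2Q).$$

Hence $Q\le\max\{\Delta t^2,\,10(14\eta)^2\}$, which proves (25). ∎

### 5.2 Counting paths

**Lemma 6.** Let $U:\mathbb R^m\to[0,\infty]$ be Borel, and suppose $n\rho_1e^A\int e^{-U}\le1/2$. The probability that there are $k\ge k_1$ and distinct vertices $u_0,\dots,u_k$ with $\sum_iU(u_i-u_{i-1})\le Ak$ is at most $2n\,2^{-k_1}$.

*Proof.* Bound the indicator of the inequality by $\exp(Ak-\sum_iU(u_i-u_{i-1}))$, and integrate out $u_k,\dots,u_1$ in turn. The expected number of such paths with $k$ steps is at most $n\,(n\rho_1e^A\int e^{-U})^k\le n2^{-k}$. Sum over $k\ge k_1$. ∎

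### 5.3 Proof of Theorem B

Let $\eta=c_1n^{-2/(3m+1)}$, where $c_1$ is small and will be chosen last. The constants $c,C,C_1,A$ below do not depend on it. For large $n$ we have $n^{-2/3}\le\eta\le\min(1,d_0/4)$.

Suppose $\mathcal G$ holds and some admissible scheme has $\mathcal E\le\eta$. Take the path from Lemma 5. Let $\delta\ge0$ be the largest integer multiple of $\eta^2$ not exceeding $\Delta t$, and put $\ell=\delta+\eta^2$. Then

$$\max(\Delta t,\eta^2)\le\ell\le4\eta.$$

By (25), $(w_i-\Delta t)^2\le C\eta^2$, so $|z_i|\le w_i\le C_1\eta$. Also $\sum_iw_i^2\le C\eta^2+W\Delta t\le C\ell$. By Cauchy–Schwarz and (23),

$$k\ge W^2\Big/\sum_iw_i^2\ge c/\ell.\tag{26}$$

Define $U(z)=\infty$ for $|z|>C_1\eta$, and otherwise

$$U(z)=\frac{\max(|z|,\delta)-z\cdot e}{\eta\ell}+\frac{|z|\,(|z|-\delta)_+}{\eta^2\ell}.$$

By (2), $\max(|z_i|,\delta)\le w_i$. Moreover,

$$|z_i|(|z_i|-\delta)_+\le w_i(w_i-\Delta t)+\eta^2w_i.$$

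So (23)–(26) give $\sum_iU(z_i)\le C/\ell\le Ak$ for a constant $A$.

We now estimate $\int e^{-U}$. Write $z=r\omega$ with $|\omega|=1$. The first numerator in $U$ equals $(\delta-r)_++r(1-\omega\cdot e)$. For all $y>0$,

$$\int_{S^{m-1}}e^{-y(1-\omega\cdot e)}\,d\omega\le Cy^{-(m-1)/2}.$$

For $r\le C_1\eta$, the angular integral, including the Jacobian $r^{m-1}$, is therefore at most $C(r\eta\ell)^{(m-1)/2}\le C\eta^{3(m-1)/2}$. Splitting the radial integral at $\delta$ and $\ell$ gives

$$\int_0^\infty\exp\Big(-\frac{(\delta-r)_+}{\eta\ell}-\frac{r(r-\delta)_+}{\eta^2\ell}\Big)dr\le\eta\ell+\eta^2+\eta^2\le6\eta^2.$$

Consequently,

$$n\int e^{-U}\le Cn\,\eta^{(3m+1)/2}=Cc_1^{(3m+1)/2}.$$

Choose $c_1$ so small that Lemma 6 applies.

The function $U$ depends on the scheme only through $(e,\delta)$. This pair ranges over a deterministic set of size at most $Cn^{m+1}$. By (26), $k\ge c/(4\eta)$. So the event that $\mathcal G$ holds and some admissible scheme has $\mathcal E\le\eta$ is contained in an event of probability at most $Cn^{m+2}2^{-c/(4\eta)}$. Together with (22), this proves Theorem B. ∎

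### 5.4 Proof of Theorem C

Work on $\mathcal G$ and on the event of Theorem B, so that $\mathcal E\ge n^{-2/3}$. We may assume that $\mathcal E$ is below a small constant, since otherwise there is nothing to prove. Apply Lemma 5 with $\eta=\mathcal E$. Every edge of the path has $|z_i|\le\varepsilon$ and $w_i\ge\varepsilon/\bar G$.

**The term $\varepsilon$.** By (25), $\varepsilon/\bar G\le w_1\le\Delta t+C\mathcal E\le C\mathcal E$.

**The term $\sigma_*$.** By (24), the edges with $|z_i|<w_i/2$ contribute at most $C\mathcal E\le d_0/4$ to $W$. The remaining edges contribute at least $d_0/4$. For them, $r=|z_i|/\varepsilon$ satisfies $rG(r)\ge1/2$, so $w_i-\Delta t\ge\sigma_*^2$. Now (25) gives $\sigma_*\le C\mathcal E$.

**The term $\lambda^{-\kappa}$.** If $\lambda^{-\kappa}\le\varepsilon$, we are done. Otherwise $\varepsilon<n^{-\kappa/(1+m\kappa)}$. Put $s=c_2\min(1,\lambda^{-\kappa})$, with $c_2$ small, and suppose $\mathcal E\le s$.

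Let $U=\xi_e/s$ on $\bar B(0,\varepsilon)$, and $U=\infty$ elsewhere. We have $w_i-z_i\cdot e=w_i\xi_e(z_i)$, and $k\ge d_0/(2\varepsilon)$ by (23). So (24) gives

$$\sum_iU(z_i)\le C/\varepsilon\le Ak,$$

with $A$ independent of $c_2$.

By Lemma 1, $|\{z\in\bar B(0,\varepsilon):\xi_e(z)\le y\}|\le C\varepsilon^my^{1/\kappa}$ for $y\le1/2$. The same bound is trivial for $y>1/2$. Therefore

$$n\int e^{-U}\le C\lambda\int_0^\infty e^{-y}(sy)^{1/\kappa}\,dy\le Cc_2^{1/\kappa}.$$

For small $c_2$, Lemma 6 and a union bound over $e\in\mathcal N$ show that such a path exists with probability at most $Cn^{m+1}2^{-d_0/(2\varepsilon)}\le e^{-n^c}$. Outside this event, $\mathcal E>s$. The three estimates together prove Theorem C. ∎

## 6. Variants

**Continuous time.** For fixed $V$, (1) is Euler's method for a Lipschitz system of ordinary differential equations. Letting $\Delta t\to0$ and using Fatou's lemma for the exceptional events shows that Theorem A holds for the continuous-time problem of [1], with $\sigma$ replaced by $\sqrt\varepsilon$.

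**Perturbed data.** Running (1) with data $\tilde P,\tilde\psi$ changes its solution by at most $\Delta=T\|\tilde P-P\|_\infty+\|\tilde\psi-\psi\|_\infty$, by (8). If (B2) is assumed for the perturbed data instead, the lower estimate in Lemma 2 loses $2\Delta$. So Theorem A holds with the additional term $3\Delta$.

**Deterministic point clouds.** Suppose $G$ is Lipschitz on $[0,1]$, with $r_*G(r_*)=1$. Let $V$ be any finite set with fill distance $h\le\min(\beta,c\varepsilon)$, where $c$ is small, and assume (B1) or (B2). In the pursuit, choose the vertex nearest to $u_j+(r_*\varepsilon-h)e_j$. The step has length in $[r_*\varepsilon-2h,\,r_*\varepsilon]$ and makes an angle $O(h/\varepsilon)$ with $e_j$. Its loss is thus at most $C(h/\varepsilon)^p$, where $p=1$ in general, and $p=2$ if $r_*$ is interior and $G$ is $C^{1,1}$ near it. Propositions 3 and 4 give

$$\mathcal E\le C\big(\sigma+\varepsilon+\beta+(h/\varepsilon)^p\big).$$

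The rate $h^{1/3}$ of [1] becomes $h^{2/5}$ for smooth kernels, and $h^{1/2}$ for the indicator kernel with $\Delta t=\varepsilon$.
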